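\documentclass[runningheads]{llncs}
\usepackage{latexsym,amssymb,amsmath}
\renewcommand{\bbbf}{\mathbb F}
\renewcommand{\bbbz}{\mathbb Z}
\newcommand{\Jac}{\operatorname{Jac}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Curves of genus 4 and 6 with bounded defect in characteristic 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Bounded defect in characteristic 3}
\institute{}
\maketitle

\begin{abstract}
Auer and Top showed that over every finite field $\bbbf_q$ of
characteristic $3$, some curve of genus $g=3$ comes within a bounded
distance of the Hasse-Weil-Serre bound $q+1+g[2\sqrt{q}]$. We prove the
same for $g=4$ and $g=6$, with distances at most $20$ and $66$, and for
$g=5$ when $q$ is a square. The curves are explicit, and under a congruence
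condition on $[2\sqrt q]$ those of genus $4$ and $6$ attain the bound.
\end{abstract}

\section{Introduction}
\subsection{}
Write $N_q(g)$ for the largest number of rational points on a smooth,
projective, geometrically irreducible curve of genus $g$ over $\bbbf_q$, and
$[\,\cdot\,]$ for the integer part. The Hasse-Weil-Serre bound says that the
{\em defect}
$$\delta_q(g):=q+1+g[2\sqrt{q}]-N_q(g)$$
is nonnegative. Serre \cite[\S~4.3]{Serre} asked whether, for fixed $g$, it
is bounded independently of $q$. For $g=1$ and $g=2$ the formulas for
$N_q(g)$ due to Deuring and to Serre show that it is.

For $g=3$, Auer and Top \cite[Prop.~1.3]{AT} answered the question for the
fields of characteristic $3$: they proved $\delta_{3^n}(3)\leq 21$ for all
$n$. Mestre \cite{Mestre} lowered $21$ to $3$, and he also proved
$\delta_{7^n}(3)\leq 9$. Nart and Ritzenthaler \cite{NR} studied
characteristic $2$. Lauter \cite{Lauter} showed that for every $q$, a curve
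of genus $3$ comes within $3$ of either the upper bound or the corresponding
lower bound.

For arbitrary fixed $g$, Bergstr\"om, Howe, Lorenzo Garc\'{\i}a and
Ritzenthaler \cite[Cor.~2.3]{BHLR} deduced $\delta_q(g)=o(\sqrt q)$ from the
work of Katz and Sarnak. We know of no published result, for any $g\geq 4$,
which bounds $\delta_{3^n}(g)$ independently of $n$. This paper extends the
theorem of Auer and Top to genus $4$ and genus $6$. The case of most interest
is that of odd $n$, where curves attaining the Weil bound $q+1+2g\sqrt q$
cannot exist.

\subsection{}
Let $k$ be a field of characteristic $3$, and put $\wp(x)=x^3-x$. This
polynomial is additive and separable, and its zeros are the elements of
$\bbbf_3$. For $c\in k^*$ we consider
$$E_c:\; y^2=x^3+x^2-c^2\qquad\mbox{and}\qquad D_c:\; y^2=\wp(x)^2-c^2 .$$
Here and below, equations stand for the smooth projective curve with the
function field they define. The cubic has discriminant $c^2$, so
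$E_c=E_{-c}$ is an elliptic curve. The sextic is the product of the coprime
separable polynomials $\wp(x)\pm c$, so $D_c$ has genus $2$. Replacing $y^2$
by $-y^2$ gives quadratic twists, denoted by $E_c'$ and $D_c'$.

Our curves are the following fibre products over the $x$-line:
$$\begin{array}{lll}
X_c:\quad& y_1^2=-x\,(\wp(x)-c),\quad & y_2^2=-x\,(\wp(x)+c);\\[3pt]
Y_c:& y_i^2=-(x-i)(\wp(x)-c)\quad & \mbox{for } i=0,1,2;\\[3pt]
Z_c:& y_1^2=\wp(x)(\wp(x)-c), & y_2^2=\wp(x)(\wp(x)+c).
\end{array}$$

\begin{lem}\label{jacobian}
Let $k$ be a field of characteristic $3$ and let $c\in k^*$. The curves
$X_c,Y_c,Z_c$ are geometrically irreducible, of genus $4,5,6$ respectively.
Over $k$ there is an isogeny
$$\Jac(X_c)\sim E_c^4 .$$
If $c=\wp(u)$ for some $u\in k$, then over $k$ there are also isogenies
$$\Jac(Y_c)\sim E_c^3\times (E_c')^2\qquad\mbox{and}\qquad
\Jac(Z_c)\sim E_c^6 .$$
\end{lem}

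\noindent
{\sl Proof.} We use the following fact twice. Suppose $C\to C_j$ are
finitely many morphisms of curves over $k$, such that pulling back gives an
isomorphism $\bigoplus_j H^0(C_j,\Omega^1)\to H^0(C,\Omega^1)$. Then the
induced homomorphism $\Jac(C)\to\prod_j\Jac(C_j)$ is an isomorphism on
cotangent spaces, and therefore it is an isogeny over $k$.

{\sl Step 1: two building blocks.} The substitution $x=c/\xi$,
$y=c\eta/\xi^2$ turns
\begin{equation}\label{quartic}
y^2=-x(\wp(x)-c)=-x^4+x^2+cx
\end{equation}
into $\eta^2=\xi^3+\xi^2-c^2$. So the curve (\ref{quartic}) is isomorphic
over $k$ to $E_c$.

Next, the identity $(x^2-1)^3+(x^2-1)^2=\wp(x)^2$ shows that
$\pi(x,y)=(x^2-1,y)$ defines a morphism $D_c\to E_c$. Also,
$\sigma(x,y)=(x+1,y)$ is an automorphism of $D_c$. The pull-backs of $dx/y$
under $\pi$ and $\pi\sigma$ are $2x\,dx/y$ and $2(x+1)\,dx/y$, and these form
a basis of $H^0(D_c,\Omega^1)$. The same formulas apply to the twists. Thus
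over $k$ we have
\begin{equation}\label{genus2}
\Jac(D_c)\sim E_c^2\qquad\mbox{and}\qquad \Jac(D_c')\sim (E_c')^2 .
\end{equation}

{\sl Step 2: fibre products.} We recall a standard decomposition (compare
\cite{KR}). Let $f_1,\ldots,f_\nu\in k[x]$ be such that for every nonempty
set $I$ of indices, the product $f_I=\prod_{i\in I}f_i$ is a nonsquare in
$\overline{k}(x)$. By Kummer theory, the equations $y_i^2=f_i$ define a
geometrically irreducible curve $C$, which is Galois over the $x$-line with
group $G\cong(\bbbz/2\bbbz)^\nu$. Its quotients by the kernels of the
nontrivial characters of $G$ are the curves $C_I:y^2=f_I$.

The order of $G$ is invertible in $k$. Hence $H^0(C,\Omega^1)$ is the direct
sum of its eigenspaces, and for a subgroup $H$ the $H$-invariant regular forms
are exactly the pull-backs of the regular forms on $C/H$. In particular the
trivial character does not occur, and the eigenspace of a nontrivial character
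is the pull-back of the corresponding $H^0(C_I,\Omega^1)$. It follows that
\begin{equation}\label{split}
\Jac(C)\sim\prod_{I}\Jac(C_I)
\end{equation}
over $k$, and that the genus of $C$ is the sum of the genera of the $C_I$.

{\sl Step 3: the three families.} We list the $f_I$ with their square factors
removed. Each is separable and nonconstant, so Step~2 applies.

For $X_c$ they are
$$-x(\wp(x)-c),\qquad -x(\wp(x)+c),\qquad \wp(x)^2-c^2 .$$
By Step~1 the curves $C_I$ are $E_c$, $E_{-c}=E_c$ and $D_c$. So the genus is
$1+1+2=4$, and (\ref{genus2}) and (\ref{split}) give $\Jac(X_c)\sim E_c^4$.

For $Z_c$ they are
$$\wp(x)(\wp(x)-c),\qquad \wp(x)(\wp(x)+c),\qquad \wp(x)^2-c^2 ,$$
so the genus is $2+2+2=6$. Suppose $c=\wp(u)$ with $u\in k$. Then
$\wp(x\pm u)=\wp(x)\pm c$. Since $2c=-c$, the substitutions $x\mapsto x-u$ and
$x\mapsto x+u$ transform the first and the second polynomial, respectively,
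into the third. All three $C_I$ are therefore isomorphic to $D_c$ over $k$,
and $\Jac(Z_c)\sim E_c^6$.

For $Y_c$ there are seven polynomials. The three polynomials
$-(x-i)(\wp(x)-c)$ give the curve (\ref{quartic}) after the substitution
$x\mapsto x+i$. The three polynomials $(x-i)(x-j)$ give curves of genus $0$.
The last one is $-\wp(x)(\wp(x)-c)$. So the genus is $3+0+2=5$. If $c=\wp(u)$,
then $x\mapsto x-u$ identifies the last quotient with $D_c'$, and we obtain
$\Jac(Y_c)\sim E_c^3\times(E_c')^2$. \hfill{$\Box$}

\begin{cor}\label{count}
Let $q=3^n$ and $c\in\bbbf_q^*$, and write $\#E_c(\bbbf_q)=q+1+t$. Then
$$\#X_c(\bbbf_q)=q+1+4t .$$
If $c\in\wp(\bbbf_q)$, then also
$$\#Z_c(\bbbf_q)=q+1+6t\qquad\mbox{and}\qquad
\#Y_c(\bbbf_q)=q+1+\bigl(3+2(-1)^n\bigr)t .$$
\end{cor}

\noindent
{\sl Proof.} Frobenius has trace $-t$ on $E_c$. Its trace on $E_c'$ is
$-(-1)^nt$, because $-1$ is a square in $\bbbf_q$ exactly when $n$ is even.
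The trace is additive in products and invariant under isogeny, so
Lemma~\ref{jacobian} determines it for each of the three jacobians.
Subtracting it from $q+1$ gives the formulas. \hfill{$\Box$}

\vspace{\baselineskip}
The building blocks are known. The curves $y^2=x^3+x^2-a$ and the related
Artin-Schreier curves of genus $2$ come up in the study of ternary Kloosterman
sums and Melas codes; see Katz and Livn\'e \cite{KL} and van der Geer and van
der Vlugt \cite{GV}. Fibre products are a standard source of curves with many
points \cite{Tables}. Howe \cite{Howe} searched for such curves in genus $4$
among fibre products of two curves of genus $1$, and $X_c$ has that shape.
What we add is a choice of branch points for which all the elliptic factors
coincide while a free parameter remains. It rests on the fact that in
characteristic $3$, any two of the elements $0,c,-c$ differ by $\pm c$.

\subsection{}
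From here on we follow the plan of \cite{AT}: we determine which numbers of
points occur for the elliptic curves in the family, and take the largest.
This leads to the main result.

\begin{thm}\label{main}
For every $n\geq 1$ one has
$$\delta_{3^n}(4)\leq 20\qquad\mbox{and}\qquad \delta_{3^n}(6)\leq 66 .$$
If $n$ is even, then $\delta_{3^n}(4)\leq 4$, $\delta_{3^n}(5)\leq 20$ and
$\delta_{3^n}(6)\leq 24$.

More precisely, let $q=3^n$ with $n\geq 2$, and let $r$ be the remainder of
$q+1+[2\sqrt q]$ on division by $12$. Then the following bounds hold.
$$\begin{array}{|c|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
r&\;0\;&\;1\;&2&3&4&5&6&7&8&9&10&11\\\hline
\delta_q(4)\leq&0&4&8&0&4&8&12&16&20&0&4&8\\\hline
\delta_q(6)\leq&0&6&12&18&24&30&36&42&48&54&60&66\\\hline
\end{array}$$
\end{thm}

\noindent
Section~\ref{elliptic} describes the possible values of $\#E_c(\bbbf_q)$, and
Section~\ref{proof} deduces the theorem. Section~\ref{examples} gives cases in
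which it determines $N_q(4)$ or $N_q(6)$ exactly.

\subsection{}
Together with the results for $g\leq 3$ quoted above, Theorem~\ref{main}
answers Serre's question in characteristic $3$ for all $g\leq 6$, with one
exception: we obtain no bound for $g=5$ and $n$ odd. In that case two of the
five elliptic factors of $\Jac(Y_c)$ have the wrong sign, and $Y_c$ has only
$q+1+t$ points. We prove nothing for $g\geq 7$ or for other characteristics,
and we do not claim that the constants $20$ and $66$ are optimal.
Proposition~\ref{orders} shows that the table is the best that
Corollary~\ref{count} can give.

\section{The number of points on $E_c$}\label{elliptic}
Throughout this section $q$ is a power of $3$. We first characterize the
curves $E_c$ by their rational torsion.

\begin{lem}\label{criterion}
Let $E/\bbbf_q$ be an elliptic curve.
\begin{enumerate}
\item $E$ is isomorphic over $\bbbf_q$ to $E_c$ for some $c\in\bbbf_q^*$ if
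and only if $E(\bbbf_q)$ has a point of order $3$ and the number of its points
of order $2$ is $0$ or $3$.
\item For $c\in\bbbf_q^*$, the group $E_c(\bbbf_q)$ has three points of order
$2$ if $c\in\wp(\bbbf_q)$, and none otherwise.
\end{enumerate}
\end{lem}

\noindent
{\sl Proof.} We begin with (2). Let $u,u+1,u+2\in\overline{\bbbf}_q$ be the
solutions of $\wp(v)=c$. For each solution $v$, the element $e=v^2-1$
satisfies $e^3+e^2=\wp(v)^2=c^2$, and $v=c/e$. So we obtain three distinct
zeros of $x^3+x^2-c^2$, and such a zero lies in $\bbbf_q$ exactly when the
corresponding $v$ does. This proves (2).

The line $y=x$ meets $E_c$ where $x^3=c^2$. This equation has a triple root,
which lies in $\bbbf_q$. It gives a rational point of order $3$. Together with
(2), this shows that the conditions in (1) are necessary.

Conversely, let $E$ satisfy these conditions. Having a point of order $3$, it
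is ordinary, so $j(E)\neq 0$. It therefore has an equation $y^2=x^3+ax^2+b$
with $a,b\in\bbbf_q^*$ \cite[Appendix~A, Prop.~1.1]{Sil}. The $3$-division
polynomial of this equation is $a(x^3+b)$. A rational point $(x_0,y_0)$ of
order $3$ thus has $x_0^3=-b\neq 0$ and $y_0^2=ax_0^2$. Hence $a=\alpha^2$
with $\alpha\in\bbbf_q^*$. Replacing $(x,y)$ by $(\alpha^2x,\alpha^3y)$ we
get an equation
$$y^2=x^3+x^2-z\qquad\mbox{with } z\in\bbbf_q^* .$$
The cubic has discriminant $z$. By assumption it has either no zeros or three
zeros in $\bbbf_q$. In both cases Frobenius permutes its zeros evenly, so
$z=c^2$ for some $c\in\bbbf_q^*$. \hfill{$\Box$}

\begin{prop}\label{orders}
Let $N$ be an integer with $|N-q-1|\leq 2\sqrt q$.
\begin{enumerate}
\item There is a $c\in\bbbf_q^*$ with $\#E_c(\bbbf_q)=N$ if and only if
$N\equiv 0$, $3$ or $9\bmod 12$.
\item There is a nonzero $c\in\wp(\bbbf_q)$ with $\#E_c(\bbbf_q)=N$ if and
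only if $N\equiv 0\bmod 12$.
\end{enumerate}
\end{prop}

\noindent
{\sl Proof.} By Lemma~\ref{criterion}, $\#E_c(\bbbf_q)$ is divisible by $3$.
Moreover it is divisible by $4$ if $c\in\wp(\bbbf_q)$, and odd otherwise. So
the congruences are necessary, and (2) follows from (1).

Now let $N\equiv 0$, $3$ or $9\bmod 12$, and put $t=N-q-1$. Then
$t\equiv -1\bmod 3$. By the theorem of Deuring and Waterhouse
\cite[Thm.~4.1]{Wat}, for every integer $t$ prime to $q$ with
$|t|\leq 2\sqrt q$ there is an elliptic curve $E/\bbbf_q$ with $q+1+t$
points. Take such an $E$. It has a rational point of order $3$. If $N$ is odd,
or if $E$ has three rational points of order $2$, then
Lemma~\ref{criterion} applies to $E$ and we are done.

In the remaining case $4$ divides $N$ and the $2$-primary part of
$E(\bbbf_q)$ is cyclic. So there is a rational point $P$ of order $4$. Choose
an equation $y^2=x(x^2+Ax+B)$ for $E$ in which $2P=(0,0)$. The duplication
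formula
$$x(2P)=\frac{(x(P)^2-B)^2}{4y(P)^2}$$
shows that $B=x(P)^2$. The quotient of $E$ by $\langle 2P\rangle$ has equation
$$y^2=x\bigl((x-A)^2-4B\bigr)$$
\cite[III, Example~4.5]{Sil}, and here the right hand side splits over
$\bbbf_q$. Being isogenous to $E$, this curve has $N$ points as well. By
Lemma~\ref{criterion} it is isomorphic to some $E_c$. \hfill{$\Box$}

\section{Bounding the defect}\label{proof}
This section proves Theorem~\ref{main}. For $q=3$ the Hasse-Weil-Serre bound
is $16$ in genus $4$ and $22$ in genus $6$, so there is nothing to prove. Let
$q=3^n$ with $n\geq 2$. Put $m=[2\sqrt q]$, so that $m\geq 6$, and let $r$ be
as in the theorem. Define
$$s=\left\{\begin{array}{ll}
r&\mbox{ if }\;0\leq r\leq 2;\\
r-3&\mbox{ if }\;3\leq r\leq 8;\\
r-9&\mbox{ if }\;9\leq r\leq 11.
\end{array}\right.$$
Then $q+1+m-s$ is $0$, $3$ or $9$ modulo $12$, and $q+1+m-r$ is divisible by
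$12$. Since $0\leq s\leq r\leq 11\leq 2m$, both numbers lie between $q+1-m$
and $q+1+m$.

By part (1) of Proposition~\ref{orders} there is a $c\in\bbbf_q^*$ with
$\#E_c(\bbbf_q)=q+1+m-s$. Corollary~\ref{count} gives
$$\#X_c(\bbbf_q)=q+1+4m-4s,\qquad\mbox{so}\qquad \delta_q(4)\leq 4s\leq 20 .$$
By part (2) there is a nonzero $d\in\wp(\bbbf_q)$ with
$\#E_d(\bbbf_q)=q+1+m-r$. Corollary~\ref{count} gives
$$\#Z_d(\bbbf_q)=q+1+6m-6r,\qquad\mbox{so}\qquad \delta_q(6)\leq 6r\leq 66 .$$
The numbers $4s$ and $6r$ are the entries of the table.

Finally let $n$ be even. Then $q+1+m=(3^{n/2}+1)^2$ is divisible by $4$ and
is $1$ modulo $3$. Hence $r=4$ and $s=1$, which gives $\delta_q(4)\leq 4$ and
$\delta_q(6)\leq 24$. With $d$ as above, the genus $5$ curve $Y_d$ has
$q+1+5(m-4)$ points by Corollary~\ref{count}. So $\delta_q(5)\leq 20$.
\hfill{$\Box$}

\section{Examples}\label{examples}
For odd $n$ we have $3^n+1\equiv 4\bmod 12$, and therefore
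$r\equiv m+4\bmod 12$. The zero entries in the table of Theorem~\ref{main}
then give exact values.

\begin{cor}\label{exact}
Let $q=3^n$ with $n$ odd, and put $m=[2\sqrt q]$. If $m\equiv 5$, $8$ or
$11\bmod 12$, then $N_q(4)=q+1+4m$. If $m\equiv 8\bmod 12$, then
$N_q(6)=q+1+6m$.
\end{cor}

\noindent
Whether these congruences hold depends on the ternary digits of $2\sqrt3$, and
we cannot show that they hold infinitely often. An irrationality argument like
the one in \cite[Remarques~3.1]{Mestre} does give the following.

\begin{prop}
There are infinitely many odd $n$ with $\delta_{3^n}(4)\leq 4$.
\end{prop}

\noindent
{\sl Proof.} Put $m_j=[2\sqrt3\cdot 3^j]$, which is the value of $m$ for
$n=2j+1$. Then $m_{j+1}-3m_j\in\{0,1,2\}$, and these differences are the
ternary digits of the fractional part of $2\sqrt3$. By Theorem~\ref{main} the
inequality holds if $j\geq 1$ and $m_j\equiv 0,5,6,8,9$ or $11\bmod 12$.

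Suppose that for all large $j$ the residue of $m_j$ is one of
$1,2,3,4,7,10$ instead. The only possible steps between these residues are
$$1\to 3\mbox{ or }4,\qquad 4\to 1\mbox{ or }2,\qquad 2\to 7,\qquad
3\to 10,\qquad 7\to 10,\qquad 10\to 7 .$$
So the residues end up alternating between $1$ and $4$, or between $7$ and
$10$. Either way $m_j\equiv 1\bmod 3$ for all large $j$. Then all but finitely
many digits of $2\sqrt3$ equal $1$, which is impossible for an irrational
number. \hfill{$\Box$}

\subsection{}
The next table lists the bounds of Theorem~\ref{main} for small odd $n$.
$$\begin{array}{|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
n&3&5&7&9&11&13&15&17&19&21&23\\\hline
m&10&31&93&280&841&2525&7575&22727&68183&204551&613655\\\hline
\delta_{3^n}(4)\leq&8&8&4&20&8&0&16&0&0&0&0\\\hline
\delta_{3^n}(6)\leq&12&66&6&48&30&54&42&18&18&18&18\\\hline
\end{array}$$
In particular $N_{3^{13}}(4)=3^{13}+1+4\cdot 2525=1604424$. For $n=73$ one
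finds
$$m=519943068555846884\equiv 8\bmod 12 ,$$
so over $\bbbf_{3^{73}}$ the Hasse-Weil-Serre bound is attained both in genus
$4$ and in genus $6$.

\subsection{}
The smallest case can be checked by hand. The curve $E_1$ has $3$ points over
$\bbbf_3$, so Corollary~\ref{count} predicts that $X_1(\bbbf_3)$ is empty.
Indeed, for $x=\pm1$ the equations read $y_1^2=x$ and $y_2^2=-x$, while the
points above $x=0$ and $x=\infty$ require a square root of $-1$. Over
$\bbbf_9$ the curve $E_1$ has $15$ points, so $X_1$ has $30$. This is the known
value of $N_9(4)$ \cite{Tables}.

\end{document}
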